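\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathbf K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hotimes}{\hat\otimes}
\newcommand{\mon}[1]{\la\cdot^{\otimes n},#1\ra}
\newenvironment{pf}{\noindent{\it Proof}. }{\quad$\blacksquare$\medskip}

\begin{document}

\begin{center}{\Large\bf A short proof of the orthogonal polynomial\\
decomposition for L\'evy processes}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The $L^2$-space of a L\'evy process can be decomposed by means of
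Poisson multiple integrals (It\^o), by means of orthogonalized power jump
measures (Nualart and Schoutens), or by orthogonalizing polynomials. For a
L\'evy process on a manifold, Lytvynov proved that the $n$-th space of
orthogonal polynomials is the sum of those Nualart--Schoutens spaces whose
orders add up to $n$, and he computed its scalar product. We give a short proof
of this theorem under the original assumptions. The leading term of a monomial
is determined by the restrictions of its kernel to the diagonals, and in $L^2$
these restrictions can be prescribed independently. The theorem follows by
induction on the degree. The density of polynomials and the It\^o and
Nualart--Schoutens decompositions of the L\'evy space come out as consequences.
\end{abstract}

\section{Introduction}

For Brownian motion and for the Poisson process, multiple stochastic integrals
of order $n$ and orthogonal polynomials of degree $n$ span the same space, and
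these spaces fill up $L^2$. For a general L\'evy process, the multiple integrals
with respect to the process itself are too few. Three substitutes are in use.

It\^o \cite{Ito} integrates with respect to the compensated Poisson measure of
the jumps. This identifies the $L^2$-space of the process with a symmetric Fock
space over functions of the size $s$ and the position $x$ of a jump.

Nualart and Schoutens \cite{NS} orthogonalize the powers of the jumps and obtain
integrators $\mathbf Y^{(1)},\mathbf Y^{(2)},\dots$\,. Their decomposition has
one summand $\I\mathbf H_\alpha$ for each finitely supported sequence
$\alpha=(\alpha_1,\alpha_2,\dots)$ of nonnegative integers. This summand consists
of the multiple integrals in which $\mathbf Y^{(k)}$ occurs $\alpha_k$ times.

Following Skorohod \cite{Sko}, one may instead take the closure of the
polynomials of degree $\le n$ and, within it, the orthogonal complement
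$\mathbf P_n$ of the polynomials of lower degree. The resulting Hilbert space of
kernels is called an extended Fock space; see \cite{KL} for the gamma process.

Lytvynov \cite[Theorem~5.1]{Ly} connected the three constructions by proving that
\begin{equation}\label{main}
\mathbf P_n=\bigoplus_{\alpha_1+2\alpha_2+\dots=n}\I\mathbf H_\alpha .
\end{equation}
From this he obtained explicit formulas for the orthogonal polynomials and their
scalar products. For subsequent work, see \cite{BLM} on the Jacobi field,
\cite{DL} on nonstationary noise, and \cite{BL,BLR,LR} on noncommutative analogs.

The difficult part of \eqref{main} is to show that the multiple integrals on the
right are limits of polynomials of degree $\le n$. In \cite{Ly}, the power jump
measures are recovered one after another from polynomials. Since they must
afterwards be multiplied, the induction runs in all the spaces $L^{2m}$ at once,
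with estimates taken from the product formula for arbitrary Poisson integrals.
That proof also uses Skorohod's theorem on the density of polynomials and the
exponential integrability of a Sobolev norm of the noise. In the noncommutative
setting of \cite{LR}, the analogous inclusion is again reached by an inductive
approximation, carried out in a Fock space.

Our aim is to prove \eqref{main} without these steps. Modulo the summands of
lower order, a monomial with kernel $f$ equals $Q_nf$, a sum of multiple
integrals of the restrictions of $f$ to the diagonals of $X^n$. The operator
$Q_n$ is bounded on $L^2(X^n;\sigma_n)$, where the Radon measure $\sigma_n$
charges every diagonal. It maps this space \emph{onto} the right hand side of
\eqref{main}: to obtain a given multiple integral, put its kernel on one diagonal
and zero elsewhere. So it only remains to recall that smooth functions are dense
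in the $L^2$-space of a Radon measure.

The ingredients have earlier sources. The leading term $Q_nf$ is computed in the
proof of \cite[Corollary~5.1]{Ly}. It is the top part of the Hu--Meyer formula of
Farr\'e, Jolis, and Utzet \cite{FJU}, who build on Rota and Wallstrom \cite{RW}
and also use a measure charging the diagonals. Bo\.zejko, Lytvynov, and Rodionova
\cite{BLR} describe the extended Fock space by a weighted measure of this kind.
Its splitting into $L^2$-spaces over the diagonals goes back to Berezansky and
Mierzejewski \cite{BM}; see also \cite[Section~6]{Ly}. We claim no priority for
these ideas. The simplification lies in the order of the argument. In \cite{Ly},
the density of smooth kernels in the sum of the diagonal spaces is deduced from
\eqref{main}. Here it is proved first, and \eqref{main} is deduced from it.

Section~\ref{s2} fixes the setting. In Section~\ref{s3}, we state the classical
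facts about Poisson integrals that we use, and embed the L\'evy space into the
Poisson space. Section~\ref{s4} introduces the Nualart--Schoutens spaces.
Section~\ref{s5} contains the proof of \eqref{main}, together with Theorems~3.1
and 4.1 and Corollaries~5.1--5.3 of \cite{Ly}. No result of \cite{Ly} is used. We
do not revisit the applications to processes of Meixner's type given there.

\section{L\'evy processes on manifolds}\label{s2}

Let $X$ be a connected smooth Riemannian manifold with a non-atomic Radon measure
$\sigma$. By Fubini's theorem, $\sigma^{\otimes m}$ is concentrated on the open
set $\widetilde X^m\subset X^m$ of points with pairwise distinct coordinates. Let
$\nu$ be a Radon measure on $\RR:=\R\setminus\{0\}$ with infinite support such
that
\begin{equation}\label{exp}
\int_\RR e^{\varepsilon|s|}s^2\,\nu(ds)<\infty\qquad\text{for some }\varepsilon>0.
\end{equation}
In particular, $\int|s|^k\,\nu(ds)<\infty$ for all $k\ge2$. All function spaces
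below are real.

Let $\D:=C_0^\infty(X)$, and let $\D'$ be its dual with the cylinder
$\sigma$-algebra. The law of the centered L\'evy process is the probability
measure $\rho$ on $\D'$, provided by the Bochner--Minlos theorem, for which
\begin{equation}\label{fourier}
\int_{\D'}e^{i\la\omega,\varphi\ra}\,\rho(d\omega)
=\exp\int_{\RR\times X}\big(e^{is\varphi(x)}-1-is\varphi(x)\big)\,\nu(ds)\,\sigma(dx),
\qquad\varphi\in\D .
\end{equation}

We write $\D^{\otimes n}=C_0^\infty(X^n)$, and $\D^{\hotimes n}$ for its subspace
of symmetric functions. A \emph{continuous polynomial} of degree $\le n$ is a
function $\sum_{k=0}^n\la\omega^{\otimes k},f^{(k)}\ra$ with
$f^{(k)}\in\D^{\otimes k}$ and $f^{(0)}\in\R$. It is unchanged when the kernels
are symmetrized. It is a \emph{cylinder polynomial} if the kernels are finite
sums of products $\varphi_1\otimes\dots\otimes\varphi_k$ with $\varphi_i\in\D$.

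We need the following standard fact. (Localize to products of charts, approximate
by polynomials, and multiply by a product of cut-off functions; see
\cite[Ch.~39]{Tr}.)
\begin{itemize}
\item[(A)] For each $f\in\D^{\otimes n}$ there are a compact set $\Lambda\subset X$
and finite sums $f_j$ of products $\varphi_1\otimes\dots\otimes\varphi_n$,
supported in $\Lambda^n$, which converge to $f$ uniformly with all derivatives.
\end{itemize}
Then $\la\omega^{\otimes n},f_j\ra\to\la\omega^{\otimes n},f\ra$ for every
$\omega\in\D'$. This is true both for the Schwartz topology on $\D$ and for the
projective limit of weighted Sobolev spaces used in \cite{Ly}.

Let $\Pi_n$ be the set of partitions of $\{1,\dots,n\}$. We list the blocks
$B_1,\dots,B_m$ of $\theta\in\Pi_n$ in order of nondecreasing size, breaking ties
by the least element, and put $|\theta|:=m$. The corresponding diagonal of $X^n$
is parametrized by
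$$
T_\theta:X^{m}\to X^n,\qquad (T_\theta y)_i:=y_j\quad\text{for }i\in B_j .
$$

\begin{lemma}\label{cont}
For $f$ and $f_j$ as in {\rm(A)}, we have $\mon{f_j}\to\mon f$ in $L^2(\rho)$.
\end{lemma}

\begin{pf}
Put $\kappa_1:=0$ and $\kappa_k:=\int s^k\,\nu(ds)$ for $k\ge2$. By
\eqref{fourier}, the joint cumulant of
$\la\cdot,\varphi_1\ra,\dots,\la\cdot,\varphi_k\ra$ is
$\kappa_k\int\varphi_1\dotsm\varphi_k\,d\sigma$. Hence, for $g=f_j$ or
$g=f_j-f_l$, the formula expressing moments through cumulants gives
$$
\int\la\omega^{\otimes n},g\ra^2\,\rho(d\omega)
=\sum_{\theta\in\Pi_{2n}}\Big(\prod_{B\in\theta}\kappa_{|B|}\Big)
\int(g\otimes g)\circ T_\theta\,d\sigma^{\otimes|\theta|}
\le C_{n,\Lambda}\sup|g|^2 .
$$
Thus $\mon{f_j}$ is a Cauchy sequence in $L^2(\rho)$, and its pointwise limit is
$\mon f$.
\end{pf}

\section{The Poisson space of a L\'evy process}\label{s3}

Let $\pi$ be the law of the Poisson point process on $\RR\times X$ with intensity
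$\nu\otimes\sigma$, and let $\mathcal H:=L^2(\RR\times X;\nu\otimes\sigma)$. For
$h\in\mathcal H^{\otimes m}$, let $I^{(m)}(h)$ be the multiple integral with
respect to the compensated process. It is linear in $h$ and unchanged when the
$m$ arguments of $h$ are permuted. Integrals of order zero are constants. We
abbreviate
$$
[h_1,\dots,h_m]:=I^{(m)}(h_1\otimes\dots\otimes h_m),
$$
the empty bracket being $1$. We use three classical facts, valid for any
$\sigma$-finite intensity; see \cite{Ito,Sur,Last}.
\begin{itemize}
\item[(P1)] Integrals of different orders are orthogonal, and together they span
a dense subspace of $L^2(\pi)$. For $h,h'\in\mathcal H^{\otimes m}$,
$$
\big(I^{(m)}(h),I^{(m)}(h')\big)_{L^2(\pi)}
=\sum_{\tau\in S_m}(h\circ\tau,h')_{\mathcal H^{\otimes m}},
$$
where $\tau$ permutes the arguments.
\item[(P2)] $\int e^{i[h]}\,d\pi=\exp\int(e^{ih}-1-ih)\,d(\nu\otimes\sigma)$ for
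$h\in\mathcal H$.
\item[(P3)] For $h,h_1,\dots,h_m\in\mathcal H\cap L^4(\nu\otimes\sigma)$,
\begin{align*}
[h]\,[h_1,\dots,h_m]={}&[h,h_1,\dots,h_m]+\sum_{j=1}^m[h_1,\dots,hh_j,\dots,h_m]\\
&+\sum_{j=1}^m(h,h_j)_{\mathcal H}\,[h_1,\dots,h_{j-1},h_{j+1},\dots,h_m].
\end{align*}
\end{itemize}
We write $s^k\psi$ for the function $(s,x)\mapsto s^k\psi(x)$. If $k\ge1$ and
$\psi$ is bounded with compact support, this function is admissible in (P3).

By \eqref{fourier}, (P2), and linearity in $\varphi$, the families
$(\la\cdot,\varphi\ra)_{\varphi\in\D}$ under $\rho$ and
$([s\varphi])_{\varphi\in\D}$ under $\pi$ have the same finite-dimensional
distributions. Every measurable function on $\D'$ is a Borel function $G$ of
countably many of the variables $\la\cdot,\varphi\ra$. Therefore the substitution
\begin{equation}\label{subst}
G\big(\la\cdot,\varphi_1\ra,\la\cdot,\varphi_2\ra,\dots\big)\longmapsto
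G\big([s\varphi_1],[s\varphi_2],\dots\big)
\end{equation}
is well defined on classes of a.e.\ equal functions, and it preserves sums,
products, and distributions. Through \eqref{subst}, we regard $L^2(\rho)$ as a
closed subspace of $L^2(\pi)$, so that $\la\cdot,\varphi\ra=[s\varphi]$. That the
two spaces coincide will be part of Theorem~\ref{thm}.

\section{The Nualart--Schoutens spaces}\label{s4}

The polynomials are dense in $L^2(\RR;s^2\nu(ds))$. Indeed, let $u$ be orthogonal
to all of them. By \eqref{exp}, the function $\int e^{zs}u(s)s^2\,\nu(ds)$ is
analytic for $|\operatorname{Re}z|<\varepsilon/2$. All its derivatives vanish at
$0$, so it vanishes on the imaginary axis, and $u=0$. It follows that
$s,s^2,\dots$ are total in $L^2(\nu)$. They are linearly independent because
$\nu$ has infinite support. Orthogonalizing them, we obtain an orthogonal basis
$P_1,P_2,\dots$ of $L^2(\nu)$ with
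\begin{equation}\label{tri}
s^k-P_k\in\operatorname{span}\{P_1,\dots,P_{k-1}\}.
\end{equation}

Let $\alpha=(\alpha_1,\alpha_2,\dots)$ be a finitely supported sequence of
nonnegative integers. Put
$$
|\alpha|:=\sum_k\alpha_k,\quad w(\alpha):=\sum_kk\alpha_k,\quad
\alpha!:=\prod_k\alpha_k!,\quad
C_\alpha:=\prod_k\|P_k\|_{L^2(\nu)}^{2\alpha_k}.
$$
We call $w(\alpha)$ the \emph{weight} of $\alpha$. Let $m=|\alpha|$, and let
$k_1\le\dots\le k_m$ be the list in which each $k$ occurs $\alpha_k$ times. For
$g\in L^2(X^m;\sigma^{\otimes m})$, define
$$
\I^\alpha(g):=I^{(m)}\big(P_{k_1}(s_1)\dotsm P_{k_m}(s_m)\,g(x_1,\dots,x_m)\big).
$$
Exactly $\alpha!$ permutations fix the list $(k_1,\dots,k_m)$. Let $L^2_\alpha$
be the space of those $g$ which are invariant under them, and let
$\mathcal S_\alpha$ be the average over them, that is, the orthogonal projection
onto $L^2_\alpha$. For $\alpha=0$, we have $L^2_\alpha=\R$ and $\I^\alpha(g)=g$.
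Let $\mathbf H_\alpha$ be $L^2_\alpha$ with the scalar product multiplied by
$\alpha!\,C_\alpha$, and let $\mathbf H:=\bigoplus_\alpha\mathbf H_\alpha$.

\begin{lemma}\label{ns}
We have $\I^\alpha=\I^\alpha\mathcal S_\alpha$, and
$\I:(g_\alpha)\mapsto\sum_\alpha\I^\alpha(g_\alpha)$ is a unitary operator from
$\mathbf H$ onto $L^2(\pi)$. Moreover, $\I^\alpha(g)$ is the multiple stochastic
integral of $g$ with respect to $\mathbf Y^{(k_1)},\dots,\mathbf Y^{(k_m)}$,
where $\mathbf Y^{(k)}(\Delta):=[P_k\chi_\Delta]$ for relatively compact Borel
sets $\Delta\subset X$.
\end{lemma}

\begin{pf}
The first equality holds because $I^{(m)}$ is permutation invariant. Compute the
scalar product of $\I^\alpha(g)$ and $\I^\beta(g')$ by (P1), integrating first in
the variables $s_j$. A permutation $\tau$ contributes only if $\alpha=\beta$ and
$\tau$ fixes $(k_1,\dots,k_m)$. Hence
$$
\big(\I^\alpha(g),\I^\beta(g')\big)_{L^2(\pi)}
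=\delta_{\alpha\beta}\,\alpha!\,C_\alpha\,(\mathcal S_\alpha g,g')_{L^2(\sigma^{\otimes m})},
$$
so $\I$ is an isometry. The kernels
$P_{l_1}(s_1)\dotsm P_{l_m}(s_m)g(x_1,\dots,x_m)$ are total in
$\mathcal H^{\otimes m}$, and a permutation of the arguments puts the $l_j$ in
nondecreasing order. So $\I$ is onto, by (P1).

For disjoint relatively compact $\Delta_1,\dots,\Delta_m$, both sums in (P3)
vanish, and therefore
$$
\I^\alpha(\chi_{\Delta_1\times\dots\times\Delta_m})
=\mathbf Y^{(k_1)}(\Delta_1)\dotsm\mathbf Y^{(k_m)}(\Delta_m).
$$
These indicators are total in $L^2(\sigma^{\otimes m})$, since countably many
such open boxes cover $\widetilde X^m$. The multiple stochastic integral is, by
definition, the continuous linear extension of the last formula.
\end{pf}

We group the summands by weight:
$$
\K_n:=\bigoplus_{w(\alpha)=n}\I\mathbf H_\alpha,\qquad
\K_{<n}:=\K_0\oplus\dots\oplus\K_{n-1}.
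$$
These are closed subspaces, and $L^2(\pi)=\bigoplus_{n\ge0}\K_n$.

\section{Orthogonalization of polynomials}\label{s5}

Let $\mathcal P_n^\sim$ be the closure in $L^2(\rho)$ of the continuous
polynomials of degree $\le n$. Put $\mathbf P_0:=\mathcal P_0^\sim$ and
$\mathbf P_n:=\mathcal P_n^\sim\ominus\mathcal P_{n-1}^\sim$. The orthogonal
projection of $\mon f$ onto $\mathbf P_n$ is denoted by ${:}\mon f{:}$.

Let $n\ge1$. The \emph{type} of $\theta\in\Pi_n$ is the sequence $\alpha(\theta)$
whose $k$-th entry is the number of blocks of size $k$. The types that occur are
exactly the sequences of weight $n$. Let $\sigma_n$ be the sum, over
$\theta\in\Pi_n$, of the images of $\sigma^{\otimes|\theta|}$ under $T_\theta$.
This is a Radon measure on $X^n$, since
$T_\theta^{-1}(\Lambda^n)=\Lambda^{|\theta|}$. We have
$$
\|f\|^2_{L^2(\sigma_n)}=\sum_{\theta\in\Pi_n}
\|f\circ T_\theta\|^2_{L^2(\sigma^{\otimes|\theta|})} .
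$$
Hence, by Lemma~\ref{ns}, the formula
\begin{equation}\label{Q}
Q_nf:=\sum_{\theta\in\Pi_n}\I^{\alpha(\theta)}(f\circ T_\theta)
\end{equation}
defines a bounded operator $Q_n:L^2(X^n;\sigma_n)\to\K_n$. For example, $Q_2f$ is
the double integral of $f$ with respect to $\mathbf Y^{(1)}$ plus the integral of
$f(x,x)$ with respect to $\mathbf Y^{(2)}$.

\begin{lemma}\label{lead}
For each $f\in\D^{\otimes n}$, we have $\mon f-Q_nf\in\K_{<n}$.
\end{lemma}

\begin{pf}
By (A), Lemma~\ref{cont}, and the boundedness of $Q_n$, we may assume that
$f=\varphi_1\otimes\dots\otimes\varphi_n$. For $B\subset\{1,\dots,n\}$, write
$\varphi_B:=\prod_{i\in B}\varphi_i$.

Call $[s^{k_1}\psi_1,\dots,s^{k_m}\psi_m]$, where $k_j\ge1$ and $\psi_j\in\D$, a
bracket of weight $k_1+\dots+k_m$. By (P3), multiplying a bracket by $[s\varphi]$
adjoins the entry $s\varphi$, or multiplies one entry by $s\varphi$, or deletes
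one entry and introduces a constant factor. The first two operations raise the
weight by one, and the third lowers it. Likewise, each partition of
$\{1,\dots,n\}$ arises exactly once from a partition of $\{1,\dots,n-1\}$ by
adjoining the block $\{n\}$ or by inserting $n$ into a block. Induction on $n$
thus gives
\begin{equation}\label{top}
[s\varphi_1]\dotsm[s\varphi_n]
=\sum_{\theta=\{B_1,\dots,B_m\}\in\Pi_n}
\big[s^{|B_1|}\varphi_{B_1},\dots,s^{|B_m|}\varphi_{B_m}\big]+Z,
\end{equation}
where $Z$ is a linear combination of brackets of weight $<n$.

By \eqref{tri} and multilinearity, a bracket of weight $r$ differs by an element
of $\K_{<r}$ from $[P_{k_1}\psi_1,\dots,P_{k_m}\psi_m]$, which lies in $\K_r$.
Therefore $Z\in\K_{<n}$, and the summand of \eqref{top} indexed by $\theta$
equals $\I^{\alpha(\theta)}(f\circ T_\theta)$ modulo $\K_{<n}$.
\end{pf}

\begin{lemma}\label{onto}
The operator $Q_n$ maps $L^2(X^n;\sigma_n)$ onto $\K_n$. Consequently,
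$Q_n\D^{\otimes n}$ is dense in $\K_n$.
\end{lemma}

\begin{pf}
Let $w(\alpha)=n$, and let $g$ be a Borel representative of an element of
$L^2_\alpha$. Choose $\theta\in\Pi_n$ of type $\alpha$ and put
$$
f(T_\theta y):=g(y)\quad\text{for }y\in\widetilde X^{|\theta|},\qquad
f:=0\quad\text{elsewhere on }X^n .
$$
For $\eta\in\Pi_n$ and $y\in\widetilde X^{|\eta|}$, two coordinates of $T_\eta y$
are equal exactly when their indices lie in the same block of $\eta$. So the
Borel sets $T_\eta\widetilde X^{|\eta|}$ are pairwise disjoint. As
$\widetilde X^{|\eta|}$ has full measure, $f\circ T_\theta=g$ a.e., and
$f\circ T_\eta=0$ a.e.\ for $\eta\ne\theta$. Hence $f\in L^2(X^n;\sigma_n)$ and
$Q_nf=\I^\alpha(g)$. Every element of $\K_n$ is a finite sum of such integrals,
so $Q_n$ is onto. Finally, $C_0^\infty(X^n)$ is dense in $L^2(X^n;\sigma_n)$
because $\sigma_n$ is a Radon measure.
\end{pf}

\begin{theorem}\label{thm}
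For every $n\ge0$,
$$
\mathbf P_n=\K_n=\bigoplus_{\alpha_1+2\alpha_2+\dots=n}\I\mathbf H_\alpha ,
$$
and $L^2(\rho)=L^2(\pi)=\bigoplus_{n\ge0}\mathbf P_n$. For $n\ge1$ and
$f\in\D^{\otimes n}$, we have ${:}\mon f{:}=Q_nf$.
\end{theorem}

\begin{pf}
We show by induction that $\mathcal P_n^\sim=\K_0\oplus\dots\oplus\K_n$. For
$n=0$, both sides are the constants. Suppose that
$\mathcal P_{n-1}^\sim=\K_{<n}$. By Lemma~\ref{lead}, $\mathcal P_n^\sim$ is the
closure of $\K_{<n}+Q_n\D^{\otimes n}$. By Lemma~\ref{onto}, this closure is
$\K_{<n}\oplus\K_n$.

Taking orthogonal differences gives $\mathbf P_n=\K_n$, and then
Lemma~\ref{lead} gives ${:}\mon f{:}=Q_nf$. The closed subspace $L^2(\rho)$
contains every $\K_n$, so it is all of $L^2(\pi)$.
\end{pf}

We now read off the remaining statements of \cite{Ly} listed in the introduction.

\begin{corollary}\label{c1}
The cylinder polynomials are dense in $L^2(\rho)$. There is a unique unitary
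operator $\mathcal U:L^2(\pi)\to L^2(\rho)$ with $\mathcal U1=1$ and
$$
\mathcal U\big([s\varphi_1]\dotsm[s\varphi_n]\big)
=\la\cdot,\varphi_1\ra\dotsm\la\cdot,\varphi_n\ra,\qquad\varphi_i\in\D,\ n\in\N .
$$
The map $(h_m)\mapsto\sum_m\mathcal UI^{(m)}(h_m)$ is unitary from the symmetric
Fock space over $\mathcal H$ onto $L^2(\rho)$. Each $F\in L^2(\rho)$ has a unique
expansion $F=\sum_\alpha\mathcal U\I^\alpha(g_\alpha)$ with
$g_\alpha\in L^2_\alpha$, and
$\|F\|^2=\sum_\alpha\alpha!\,C_\alpha\|g_\alpha\|^2_{L^2_\alpha}$.
\end{corollary}

\begin{pf}
Density follows from Theorem~\ref{thm} and Lemma~\ref{cont}. By
Theorem~\ref{thm}, the isometry \eqref{subst} is onto. Its inverse is
$\mathcal U$, which is unique by density. The rest is (P1) and Lemma~\ref{ns}.
\end{pf}

Thus $\mathcal U$ is the identification we have been making, and our $\I^\alpha$
and $\mathbf Y^{(k)}$ are the objects so denoted in \cite{Ly}. Since
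\eqref{subst} preserves products, the terms of the last expansion are multiple
stochastic integrals on $(\D',\rho)$.

Let $w(\alpha)=n$ and $f\in\D^{\hotimes n}$. By symmetry, the function
$f\circ T_\theta$ is the same for all partitions $\theta$ of type $\alpha$, and
it lies in $L^2_\alpha$. We denote it by $D_\alpha f$. Explicitly,
$D_\alpha f(x_1,\dots,x_m)$ is the value of $f$ at the point in which $x_j$ is
repeated $k_j$ times. Put
$$
R_\alpha:=\frac{n!}{\alpha!\prod_k(k!)^{\alpha_k}},\qquad
K_\alpha:=\frac{n!}{\alpha!}\prod_k\bigg(\frac{\|P_k\|_{L^2(\nu)}}{k!}\bigg)^{2\alpha_k}.
$$
Then $R_\alpha$ is the number of partitions of type $\alpha$, and
\begin{equation}\label{const}
R_\alpha^2\,\alpha!\,C_\alpha=n!\,K_\alpha .
\end{equation}

\begin{corollary}\label{c2}
For $f,g\in\D^{\hotimes n}$,
\begin{gather*}
{:}\mon f{:}=\sum_{w(\alpha)=n}R_\alpha\,\I^\alpha(D_\alpha f),\\
\int_{\D'}{:}\mon f{:}\;{:}\mon g{:}\,d\rho
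=n!\sum_{w(\alpha)=n}K_\alpha\int_{X^{|\alpha|}}(D_\alpha f)(D_\alpha g)\,
d\sigma^{\otimes|\alpha|}.
\end{gather*}
\end{corollary}

\begin{pf}
Group the partitions in \eqref{Q} by type. Then apply Lemma~\ref{ns} and
\eqref{const}.
\end{pf}

Let $\mathfrak F_n:=\bigoplus_{w(\alpha)=n}L^2_\alpha\,K_\alpha$, and let
$\mathfrak F:=\bigoplus_{n\ge0}\mathfrak F_n\,n!$ be the extended Fock space.
Here a constant written after a Hilbert space multiplies its scalar product.

\begin{corollary}\label{c3}
The vectors $(D_\alpha f)_{w(\alpha)=n}$, $f\in\D^{\hotimes n}$, are dense in
$\mathfrak F_n$. The map $(D_\alpha f)_\alpha\mapsto{:}\mon f{:}$ extends to a
unitary operator $\mathfrak U:\mathfrak F\to L^2(\rho)$, given by
$\mathfrak U(g_\alpha)=\sum_\alpha R_\alpha\I^\alpha(g_\alpha)$.
\end{corollary}

\begin{pf}
By \eqref{const}, $(g_\alpha)\mapsto(R_\alpha g_\alpha)$ is unitary from
$\mathfrak F$ onto $\mathbf H$. Its composition with $\I$ is therefore unitary.
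This composition maps $\mathfrak F_n$ onto $\mathbf P_n$ by Theorem~\ref{thm},
and $(D_\alpha f)_\alpha$ to ${:}\mon f{:}$ by Corollary~\ref{c2}. These
projections are dense in $\mathbf P_n$ by the definition of $\mathbf P_n$.
\end{pf}

\begin{remark}\rm
The equality $\mathbf P_n=\K_n$ and Corollary~\ref{c2} need only
$\int|s|^k\,\nu(ds)<\infty$ for all $k\ge2$. Condition \eqref{exp} and the
completeness assertion in (P1) serve only to show that the spaces $\K_n$ exhaust
$L^2(\pi)$.
\end{remark}

\begin{remark}\rm
Suppose that $\int|s|\,\nu(ds)<\infty$, and put $c:=\int s\,\nu(ds)$. The law of
the non-centered process is the image of $\rho$ under
$\omega\mapsto\omega+c\sigma$. This shift changes a monomial of degree $n$ by a
continuous polynomial of lower degree. Hence Theorem~\ref{thm} and
Corollaries~\ref{c2} and \ref{c3} hold for the non-centered process as well.
\end{remark}

\end{document}
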